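\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{proposition}[fact]{Proposition}
\newtheorem{corollary}[fact]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[fact]{Definition}
\newtheorem{remark}[fact]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tp}{Tp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Thom polynomials without the Euler condition]{Calculation of Thom polynomials for group actions without the Euler condition}
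\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{intr}

In this paper we show that the Thom polynomials of every representation with finitely many orbits can be calculated from local data at the orbits. Our starting point is the theorem of Feh\'er and Rim\'anyi \cite[Thm.~3.5]{FR}. It assumes that there are finitely many orbits and that the equivariant normal Euler class $e(\xi)$ of each orbit $\xi$ is not a zero divisor. Under this {\em Euler condition} the Thom polynomial $\tp(\eta)$ of an orbit $\eta$ is the only class $P$ of its degree which satisfies the {\em restriction equations}
\begin{equation}\label{old}
P|_\xi=\delta_{\xi\eta}\,e(\xi)\qquad(\codim\xi\le\codim\eta).
\end{equation}

We remove the assumption on the Euler classes. Take a slice transversal to $\xi$, with coordinates $z_1,\dots,z_c$. A general element $b$ of the Lie algebra of the stabilizer extends to a family $a(b,z)$ of elements of the Lie algebra of the group, whose action is a vector field $u$ on the slice. This field has an isolated zero, which is degenerate exactly when $e(\xi)=0$ in rational cohomology. We prove (Theorem \ref{unicity}) that $\tp(\eta)$ is always the only rational class of its degree with
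\begin{equation}\label{new}
\Res_{z=0}\frac{P(a(b,z))\,dz_1\cdots dz_c}{u_1\cdots u_c}=\delta_{\xi\eta}\qquad(\codim\xi\le\codim\eta).
\end{equation}
The group need not be reductive, and the representation may be replaced by a smooth quasi-projective variety. At a nondegenerate zero the left hand side is $P|_\xi/e(\xi)$, so there the equation is the old one. At a degenerate zero the old equation has to be changed (Proposition \ref{converse}), and in general one cannot avoid this by enlarging the group (Section \ref{symplectic}).

We also determine how far the finiteness assumption can be relaxed. Let $m$ be the smallest codimension of a subvariety swept out by a nontrivial family of orbits. A form of our equations determines the Thom polynomial of every invariant subvariety of codimension at most $m$, including the first families themselves (Theorem \ref{range}). This bound is optimal for every representation that contains the scalars. In codimension $m+1$ no conditions at all, imposed near the generic points of the invariant subvarieties of codimension at most $m+1$, can determine a Thom polynomial (Theorem \ref{nogo}).
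\smallskip

The restriction equations were introduced for singularities of maps by Rim\'anyi \cite{Ri1}, and the condition on the Euler classes goes back to Atiyah and Bott \cite{AB}. Feh\'er, Rim\'anyi and Weber \cite[Thm.~2.2]{FRW} state the uniqueness theorem for smooth varieties with rational coefficients. They keep the Euler condition, as do the more recent accounts \cite{Ri2,Ri3}. Our tools come from the study of cohomology through zero schemes of vector fields, which runs from Baum--Bott \cite{BB} and Carrell--Lieberman \cite{CL} to Hausel and Rychlewicz \cite{HR,Ry1,Ry2}.

In Section \ref{scheme} we turn equivariant classes into functions on the scheme of stabilizers and compute the function attached to a push-forward. Section \ref{residue} contains the uniqueness theorem and a primary decomposition of the avoiding ideals. In Section \ref{families} we allow infinitely many orbits. Section \ref{early} compares our results with earlier work, and Section \ref{examples} gives examples.

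\section{Characteristic classes as functions on the stabilizer scheme}\label{scheme}

Throughout, $G$ is a connected complex linear algebraic group with Lie algebra $\g$, and $X$ is a smooth irreducible quasi-projective $G$-variety of dimension $n$. The main case is a representation $X=V$. Coefficients are rational unless stated otherwise. (The rational equivariant cohomology for a disconnected group embeds in that for its identity component, so nothing is lost by taking $G$ connected.)

An {\em invariant subvariety} is closed and irreducible. If $Z$ is one, of codimension $c$, then its Thom polynomial $\tp(Z)\in H^{2c}_G(X)$ is its equivariant fundamental class. For an orbit $\eta$ we put $\tp(\eta)=\tp(\bar\eta)$. We write $A^*(X)$ for the rational equivariant Chow ring \cite{EG1}.

For any linear algebraic group $H$ the odd rational cohomology of $BH$ vanishes, and the even part is the rational Chow ring of $BH$ \cite[Ch.~2]{To}. We regard a class in $H^*(BH)$ as a polynomial on the Lie algebra of $H$ by the Chern--Weil rule: for a representation $E$ the class $\ch_k(E)$ is the polynomial $a\mapsto\Tr(a^k|E)/k!$. On a maximal torus this is the usual expression in Chern roots. In particular a nonzero class is a nonzero polynomial. These remarks apply to $H^*_G(V)=H^*(BG)$, and to $H^*_G(\xi)=H^*(BG_x)$ for an orbit $\xi=Gx$.

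\subsection{The codimension filtration}

\begin{definition}
Let $m(X)$ be the smallest codimension of an invariant subvariety without a dense orbit, and let $m(X)=\infty$ if there is no such subvariety. An orbit is {\em simple} if it has a neighborhood consisting of finitely many orbits.
\end{definition}

\begin{lemma}\label{filtration}
Let $d\le m(X)$ be a nonnegative integer.
\begin{enumerate}[(i)]
\item There are finitely many invariant subvarieties $Z_1,\dots,Z_r$ of codimension at most $d$. They can be numbered so that their codimensions $c_i$ weakly increase and there are invariant open sets
$$\emptyset=U_0\subset U_1\subset\dots\subset U_r,\qquad\codim(X\setminus U_r)>d,$$
for which $Z_i^\circ=U_i\setminus U_{i-1}$ is a smooth dense open subset of $Z_i$. If $Z_i$ has a dense orbit then $Z_i^\circ$ is this orbit. Otherwise $c_i=d$.
\item For $c\le d$ the orbits of codimension less than $c$ are finite in number. Their union $X_{<c}$ is open, with complement of codimension at least $c$. Every orbit of codimension at most $d$ is simple.
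\item The cycle map $A^k(X)\to H^{2k}_G(X)$ is an isomorphism for $k\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $U_{i-1}$ is defined and that its complement has codimension at most $d$. Let $Z_i$ be a component of the complement of smallest codimension. If $Z_i$ has a dense orbit, then this orbit misses the other components, and we call it $Z_i^\circ$. If not, then $c_i=d$, and we let $Z_i^\circ$ be the set of smooth points of $Z_i$ lying on no other component. Put $U_i=U_{i-1}\cup Z_i^\circ$. Each step removes one component of the complement and creates only components of larger codimension, so the process stops.

The generic point of an invariant subvariety $Y$ of codimension at most $d$ lies in some $Z_i^\circ$. Then $Y=Z_i$, because either $Z_i^\circ$ is an orbit or $c_i=d$.

(ii) We have $X_{<c}=U_j$, where $j$ is the number of indices with $c_i<c$. An orbit of codimension $c$ is open in $X\setminus X_{<c}$, hence it is simple.

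(iii) Fix $k\le d$. The cycle map of $Z_i^\circ$ is an isomorphism in codimension $k-c_i$, and $H_G^{2(k-c_i)-1}(Z_i^\circ)=0$. For an orbit this was recalled above, and in the other case $k-c_i\le0$. By induction the Gysin sequence gives $H^{2k-1}_G(U_i)=0$ for all $i$. Hence the cycle maps connect the exact sequences
\begin{gather}
A^{k-c_i}(Z_i^\circ)\to A^k(U_i)\to A^k(U_{i-1})\to0,\label{loc}\\
0\to H_G^{2(k-c_i)}(Z_i^\circ)\to H_G^{2k}(U_i)\to H_G^{2k}(U_{i-1}).\notag
\end{gather}
If the two outer cycle maps are isomorphisms then so is the middle one. This proves the claim for $U_r$. Passing from $X$ to $U_r$ changes neither group.
\end{proof}

Taking $d=n$ we see that $m(X)=\infty$ if and only if $X$ has finitely many orbits. We identify $A^k(X)$ with $H^{2k}_G(X)$ for $k\le m(X)$, and for all $k$ if $X$ is a representation.

\subsection{The stabilizer scheme}

An element $a\in\g$ defines the vector field $v_a(y)=\frac{d}{dt}\big|_{t=0}\exp(ta)y$ on $X$. For a local function $f$ on $X$ put $v(f)(y,a)=df(v_a(y))$. This function is linear in $a$. Let
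$$\cS=\bigoplus_{k\ge0}\cS^k=\big(\cO_X\otimes\C[\g]\big)\big/\big(v(f):f\in\cO_X\big),$$
graded by the degree in $a$. It is the sheaf of functions on the {\em stabilizer scheme}
$$I=\{(y,a)\in X\times\g:\ v_a(y)=0\}.$$
The scheme $I$ need not be reduced, and we will use its nilpotents.

Let $Z\subset X$ be a smooth invariant subvariety of codimension $c$, with local equations $f_1,\dots,f_c$. By invariance we can write
\begin{equation}\label{matrix}
v(f_i)=\sum_jM_{ij}f_j,\qquad M_{ij}\in\cO_X\otimes\g^*.
\end{equation}
Let $\eps_Z$ be the class of $\det M$ in $\cS^c$. By Cramer's rule $f_j\eps_Z=0$ for all $j$. So $\eps_Z$ can be multiplied by sections of $\cS/(f_1,\dots,f_c)$, which is the sheaf $\cS$ of the variety $Z$. At a point $(x,b)\in I$ with $x\in Z$, the matrix $M$ describes the action of $b$ on the normal space. Thus the values of $\eps_Z$ are those of the normal Euler class. Part (iii) below, for $\beta=1$, shows that $\eps_Z$ does not depend on the choices.

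\begin{proposition}\label{rho}
There is a homomorphism of graded rings $\rho:A^*(X)\to\Gamma(X,\cS)$ with the following properties.
\begin{enumerate}[(i)]
\item It commutes with restriction to invariant open sets. It sends the image of $P\in H^*(BG)$ to the polynomial $P(a)$.
\item For $x\in X$ the function $b\mapsto\rho(P)(x,b)$ on $\g_x$ is the polynomial $P|_{Gx}\in H^*(BG_x)$.
\item If $\iota:Z\to X$ is a smooth invariant subvariety and $\beta\in A^k(Z)$, then near every point of $Z$
$$\rho(\iota_*\beta)=\eps_Z\cdot\rho(\beta).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K_G(X)$ be the rational Grothendieck ring of equivariant vector bundles. Every equivariant coherent sheaf has a finite resolution by such bundles \cite{Th}. Let $\widehat K_G(X)$ be the completion at the augmentation ideal $\mathfrak a$ of the representation ring. We use the Riemann--Roch theorem of Edidin and Graham \cite[\S\S3--4]{EG2}. For smooth $X$ it says that
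$$\ch:\widehat K_G(X)\to\prod_kA^k(X)$$
is an isomorphism, and that $\ch(\iota_*E)=\iota_*(\ch(E)\operatorname{td}(N_Z)^{-1})$ for $E\in K_G(Z)$, where $N_Z$ is the normal bundle.

{\em Construction.} Let $R_N$ be the quotient of $\C[\g]$ by the terms of degree greater than $N$. The tautological element $a\in\g\otimes R_N$ has an exponential $g\in G(R_N)$. It acts on $\cO_X\otimes R_N$ by the automorphism $\sigma=\exp(-v)$, and it acts $\sigma$-semilinearly on $E\otimes R_N$ for every equivariant sheaf $E$. On the quotient $\mathcal C=\cS/\cS^{>N}$ of $\cO_X\otimes R_N$ the automorphism $\sigma$ induces the identity. So for a vector bundle $E$ the action of $g$ on $E\otimes_{\cO_X}\mathcal C$ is $\mathcal C$-linear and has a trace. Letting $N$ grow we get a ring homomorphism
$$\tr=\sum_k\tr_k:\ K_G(X)\to\prod_k\Gamma(X,\cS^k).$$
As $\tr_0$ is the rank, the image of $\mathfrak a^kK_G(X)$ has no terms of degree less than $k$. Therefore $\tr$ extends to $\widehat K_G(X)$.

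The Adams operation $\psi E=S^2E-\Lambda^2E$ also extends to the completion, and $\ch_k\psi=2^k\ch_k$. The trace of $g$ on $\psi E$ is the trace of $g^2=\exp(2a)$ on $E$, so $\tr_k\psi=2^k\tr_k$. Suppose that $\gamma\in\widehat K_G(X)$ and $\ch_k\gamma=0$. Since $\ch$ is an isomorphism, $\gamma$ lies in the image of $\psi-2^k$, and so $\tr_k\gamma=0$. Consequently $\rho=\tr\circ\ch^{-1}$ preserves degrees, and
$$\rho(\ch_k\gamma)=\tr_k\gamma.$$
The classes $\ch_k(E)$ of vector bundles span $A^k(X)$, and those of representations span $H^{2k}(BG)$. For these classes (i) and (ii) are clear.

{\em Proof of (iii).} Let $E$ be an equivariant vector bundle of rank $s$ on $Z$. Fix $y\in Z$ and put $R=\cO_{X,y}\otimes R_N$ and $L=E_y\otimes R_N$, where $E_y$ is the stalk. Take any finite free resolution $F_\bullet$ of the $R$-module $L$, and lift the action of $g$ on $L$ to a $\sigma$-semilinear chain map of $F_\bullet$. The lift induces a linear endomorphism of $F_\bullet\otimes_R\mathcal C_y$.

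The alternating trace of this endomorphism is independent of the choices. Indeed, two resolutions are homotopy equivalent, and the equivalence commutes with the lifts up to a semilinear homotopy. Over $\mathcal C_y$ all these maps become linear, and alternating traces are homotopy invariant. An equivariant resolution of $\iota_*E$ shows that the common value is $\tr(\iota_*E)$.

Now use the resolution $\Lambda(f)\otimes R^s$, where $\Lambda(f)$ is the Koszul complex of $f_1,\dots,f_c$. By (\ref{matrix}) and the invariance of $Z$ we can write
$$\sigma f_i=\sum_j\Gamma_{ij}f_j,\qquad\Gamma=1-M+(\text{terms of degree}\ge2\text{ in }a).$$
Let $\Theta$ be a matrix over $R$ lifting the matrix of $g$ in a basis of $E_y$. The maps $\Lambda^j\Gamma\otimes\Theta$ define a semilinear lift, so
\begin{equation}\label{trace}
\tr(\iota_*E)=\det(1-\Gamma)\Tr\Theta\quad\text{in }\mathcal C_y.
\end{equation}
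Here $\Tr\Theta$ is a lift of $\tr(E)$. We may replace it by any other lift, since $(1-\Gamma)f=f-\sigma f$ vanishes in $\mathcal C_y$, and hence $\det(1-\Gamma)$ annihilates the $f_j$. In this form (\ref{trace}) extends linearly to $E\in K_G(Z)$.

Choose $E\in K_G(Z)$ with $\ch E=\beta+\cdots$, where the dots stand for terms of higher degree. Then $\tr E=\rho(\beta)+\cdots$ and $\ch(\iota_*E)=\iota_*\beta+\cdots$. Also $\det(1-\Gamma)=\det M+\cdots$. For $N\ge c+k$ the part of (\ref{trace}) of degree $c+k$ is the required formula.
\end{proof}

\section{Calculation of Thom polynomials---The residue equations}\label{residue}

Let $\xi=Gx$ be a simple orbit of codimension $c$. Choose a linear complement $\mathfrak p$ of $\g_x$ in $\g$. Choose also a smooth locally closed slice $\Sigma$ of dimension $c$, transversal to $\xi$ at $x$, with local coordinates $z_1,\dots,z_c$ vanishing at $x$. In a representation we can use an affine subspace.

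After shrinking $\Sigma$ we may assume that it meets finitely many orbits and that $\mathfrak p\to T_zX/T_z\Sigma$ is an isomorphism for all $z\in\Sigma$. In particular $\Sigma$ is transversal to every orbit. For $b\in\g_x$ and $z\in\Sigma$ there is then a unique
$$a(b,z)\in b+\mathfrak p\qquad\text{such that}\qquad v_{a(b,z)}(z)\in T_z\Sigma.$$
Write this tangent vector as $u=\sum u_i(b,z)\,\partial/\partial z_i$. Both $a$ and $u$ are linear in $b$ and regular in $z$, and $a(b,0)=b$, $u(b,0)=0$. We treat $b$ as a generic element, that is, we work over the field $\Bbbk=\C(\g_x)$ of rational functions of $b$. Put
$$Q_\xi=\Bbbk[[z_1,\dots,z_c]]/(u_1,\dots,u_c).$$

\begin{lemma}\label{isolated}
The dimension $\mu_\xi=\dim_\Bbbk Q_\xi$ is finite.
\end{lemma}

\begin{proof}
The map $(z,b)\mapsto(z,a(b,z))$ identifies the zero set of $u$ in $\Sigma\times\g_x$ with $I\cap(\Sigma\times\g)$. An orbit of codimension $k$ meets $\Sigma$ in dimension $c-k$, if at all, and its stabilizers have dimension $\dim G-n+k$. Finitely many orbits occur, so the zero set has dimension $\dim G-n+c=\dim\g_x$. Its fiber over the generic point of $\g_x$ is therefore finite, and $Q_\xi$ is the local ring of this fiber at $z=0$.
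\end{proof}

The substitution $h(y,a)\mapsto h(z,a(b,z))$ sends $v(f)$ to $\sum u_i\,\partial(f|_\Sigma)/\partial z_i$. So it defines a homomorphism from the stalk $\cS_x$ to $Q_\xi$.

By Lemma \ref{isolated} the Grothendieck residue $h\mapsto\Res_{z=0}\,h\,dz_1\cdots dz_c/(u_1\cdots u_c)$ is defined. We need only two of its properties \cite[III.9]{Ha}. It is a $\Bbbk$-linear form on $Q_\xi$, and by the transformation law
\begin{equation}\label{law}
u_i=\sum_j\bar M_{ij}z_j\qquad\Longrightarrow\qquad\Res_{z=0}\frac{\det\bar M\,dz_1\cdots dz_c}{u_1\cdots u_c}=1.
\end{equation}

\begin{definition}
For $P\in A^*(X)$ let $J_\xi P\in Q_\xi$ be the image of $\rho(P)$, and let
$$\Res_\xi P=\Res_{z=0}\frac{J_\xi P\ dz_1\cdots dz_c}{u_1\cdots u_c}\ \in\Bbbk.$$
\end{definition}

Both depend only on the restriction of $P$ to an invariant neighborhood of $\xi$. In a representation $J_\xi P$ is simply $P(a(b,z))$. All statements below hold for every choice of $x$, $\mathfrak p$, $\Sigma$ and the coordinates.

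\begin{lemma}\label{push}
Suppose that the simple orbit $\xi$ is closed in the invariant open set $U$, with inclusion $\iota$. If $P|_U=\iota_*\beta$ with $\beta\in A^*(\xi)$, then $\Res_\xi P=\beta(b)$.
\end{lemma}

\begin{proof}
By transversality the $z_i$ extend to local equations $f_i$ of $\xi$. Substituting $(z,a(b,z))$ into (\ref{matrix}) gives $u_i=\sum\bar M_{ij}z_j$ with $\bar M=M(z,a(b,z))$. Thus $\eps_\xi$ maps to $\det\bar M\in Q_\xi$, and this element is annihilated by the $z_j$. By Proposition \ref{rho}(ii) any lift of $\rho(\beta)$ maps to $\beta(b)$ modulo the $z_j$. Hence Proposition \ref{rho}(iii) gives $J_\xi P=\beta(b)\det\bar M$, and we apply (\ref{law}).
\end{proof}

\begin{theorem}\label{unicity}
Suppose that $X$ has finitely many orbits, and let $\eta$ be an orbit of codimension $d$. Then $\tp(\eta)$ is the unique solution $P\in H^{2d}_G(X)$ of the {\em residue equations}
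$$\Res_\xi P=\begin{cases}1&\text{if }\xi=\eta,\\ 0&\text{if }\xi\ne\eta,\ \codim\xi\le d.\end{cases}$$
\end{theorem}

\begin{proof}
The class $\tp(\eta)$ vanishes on $X\setminus\bar\eta$, and this open set contains every orbit $\xi\ne\eta$ of codimension at most $d$. On the complement of $\bar\eta\setminus\eta$ the class is $\iota_*1$. So it is a solution by Lemma \ref{push}.

The equations are linear. It remains to show that a nonzero $P\in A^d(X)$ has a nonzero residue at some orbit of codimension at most $d$. Take the filtration of Lemma \ref{filtration}. Since $A^d(X)=A^d(U_r)$, there is a first $i$ with $P|_{U_i}\ne0$. Let $\xi=Z_i^\circ$. By (\ref{loc}) we have $P|_{U_i}=\iota_*\beta$ for a nonzero class $\beta\in H^*(BG_x)$. Then $\Res_\xi P=\beta(b)\ne0$.
\end{proof}

\begin{remark}\label{compare}
The determinant of the linear part of $u$ is $\det M(x,b)=e(\xi)(b)$. So $e(\xi)\ne0$ if and only if $\mu_\xi=1$. In this case $J_\xi P=P|_\xi$ and $\Res_\xi P=P|_\xi/e(\xi)$, and we recover (\ref{old}).

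In general $(z_1,\dots,z_c)^{\mu_\xi}=0$ in $Q_\xi$. So in a representation the equation at $\xi$ is a finite system of linear conditions on the derivatives of $P$ of order less than $\mu_\xi$ at the points of $\g_x$. To write it down one needs a point of $\xi$ and the action of $\g$. One needs neither the equations of the orbit closures nor their adjacencies.
\end{remark}

With rational coefficients, the original equations work for all orbits only under the Euler condition.

\begin{proposition}\label{converse}
Suppose that $X$ has finitely many orbits and that $e(\xi)=0$ for an orbit $\xi$ of codimension $d$. Then for every orbit $\eta$ of codimension $d$ the equations (\ref{old}) have more than one solution.
\end{proposition}

\begin{proof}
The class $\tp(\xi)$ restricts to zero on every orbit of codimension at most $d$, so it can be added to a solution. It is not zero, because $\Res_\xi\tp(\xi)=1$.
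\end{proof}

\begin{remark}
If $H^{2d}_G(X;\Z)$ has no torsion then Theorem \ref{unicity} determines the integral Thom polynomial. This is the case for representations of connected solvable groups and of products of general linear groups.

In the presence of torsion we can impose the residue equations together with the integral equations (\ref{old}). The integral solution is then unique provided that multiplication by each $e(\xi)$ is injective on the {\em torsion subgroup} of $H^*(BG_x;\Z)$. Indeed, apply the proof above to the difference of two solutions, using the integral Gysin sequence in place of (\ref{loc}). The residue equation says that $\beta$ is torsion, and (\ref{old}) says that $e(\xi)\beta=0$. This statement contains \cite[Thm.~3.5]{FR}. We make no claim about torsion beyond it.
\end{remark}

\subsection{The avoiding ideal}
For a $G$-space $U$ let $\Ob(U)$ be the kernel of $H^*(BG)\to H^*_G(U)$. This is the obstruction ideal of \cite{FR}, and for $U=V\setminus\bar\eta$ it is the avoiding ideal of $\eta$. Under the Euler condition the obstruction ideal of an invariant open set is the intersection of the prime ideals $\Ob(\xi)$ of its orbits \cite[Thm.~3.7]{FR}. In general the primes have to be replaced by primary ideals.

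\begin{theorem}\label{intersection}
Let $U\subset X$ be an invariant open set with finitely many orbits. For an orbit $\xi\subset U$ let $\mathfrak q_\xi$ be the kernel of $J_\xi:H^*(BG)\to Q_\xi$. Then $\mathfrak q_\xi$ is a primary ideal with radical $\Ob(\xi)$, and
$$\Ob(U)=\bigcap_{\xi\subset U}\mathfrak q_\xi.$$
\end{theorem}

\begin{proof}
The ring $Q_\xi$ is local and Artinian, so its zero divisors are nilpotent. Hence $\mathfrak q_\xi$ is primary. Its radical is the kernel of the map $P\mapsto P(b)$ to the residue field, which is $\Ob(\xi)$.

A class $P\in\Ob(U)$ vanishes in $A^*(U)$ by Lemma \ref{filtration}(iii), so all $J_\xi P$ vanish. If $P|_U\ne0$, then the second half of the proof of Theorem \ref{unicity}, applied to $U$, gives an orbit $\xi\subset U$ with $\Res_\xi P\ne0$. Then $P\notin\mathfrak q_\xi$.
\end{proof}

\section{Families of orbits}\label{families}

Now let $X$ be arbitrary. An invariant subvariety $Z$ may have no dense orbit, so we work at its generic point instead of on a slice. Let $\cS_Z$ be the stalk of $\cS$ at this point, and let $\rho(P)_Z\in\cS_Z$ be the germ of $\rho(P)$. The element $\eps_Z\in\cS_Z$ is defined by means of the smooth locus of $Z$. For an invariant subvariety $Y$ of codimension $d$ we consider the {\em local equations}
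\begin{equation}\label{local}
\rho(P)_Z=\delta_{ZY}\,\eps_Z\qquad\text{for all invariant subvarieties $Z$ with }\codim Z\le d.
\end{equation}
The class $\tp(Y)$ always satisfies them, by Proposition \ref{rho}(i) and (iii).

\begin{theorem}\label{range}
If $d\le m(X)$ then there are finitely many equations (\ref{local}), and $\tp(Y)$ is their unique solution in $H^{2d}_G(X)$. This remains true if, for each $Z$ with a dense orbit $\xi$, the equation at $Z$ is replaced by $\Res_\xi P=\delta_{ZY}$.
\end{theorem}

The additional ingredient is that $\eps_Z$ is nonzero for the first families too.

\begin{lemma}\label{nonzero}
If $Z$ is an invariant subvariety of codimension $c\le m(X)$, then $\eps_Z\ne0$ in $\cS_Z$.
\end{lemma}

\begin{proof}
Let $\cO$ be the local ring of $X$ at the generic point of $Z$. It is regular of dimension $c$, with regular parameters $f_1,\dots,f_c$ and residue field $\kappa=\C(Z)$. Let $\Omega^j$ be the stalk of the sheaf of $j$-forms of $X$ at this point. Contraction with $v$ defines a complex of free $\cO$-modules
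$$C:\quad 0\to C_c\to\dots\to C_1\to C_0,\qquad C_j=\Omega^j\otimes\C[\g]_{c-j},$$
with $H_0(C)=\cS^c_Z$. It is a graded piece of the Koszul complex of the $n$ equations of $I$.

The part of $I$ over a single orbit has dimension $\dim G$. The open set $X_{<c}$ of Lemma \ref{filtration}(ii) has finitely many orbits. So over $X_{<c}$ the scheme $I$ has codimension $n$ in $X\times\g$, and the Koszul complex is exact in positive degrees. Every nonmaximal prime of $\cO$ is a point of $X_{<c}$. Hence $H_j(C)$ has finite length for $j>0$.

The acyclicity lemma of Peskine and Szpiro \cite[Lemme 1.8]{PS} says that a complex of finite free modules of length $c$ over a local ring of depth $c$ is exact in positive degrees, if its homology in these degrees has finite length. So $C$ is a resolution of $\cS_Z^c$.

The Koszul complex $\Lambda(f)$, with generators $e_j$ and $\partial e_j=f_j$, is a free resolution of $\kappa$. We get two quasi-isomorphisms
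$$\Lambda(f)\otimes\cS^c_Z\ \longleftarrow\ \Lambda(f)\otimes C\ \longrightarrow\ \kappa\otimes C.$$
The middle complex is a graded piece of the differential graded algebra $\Lambda(f)\otimes\Omega^\bullet\otimes\C[\g]$, where $\partial(dh)=v(h)$. By (\ref{matrix}) the elements
$$\theta_i=df_i-\sum_jM_{ij}e_j$$
are cycles. Therefore $\theta=\theta_1\cdots\theta_c$ is a cycle of degree $c$ in $\Lambda(f)\otimes C$.

The image of $\theta$ on the right is $df_1\wedge\dots\wedge df_c\in\kappa\otimes C_c$. It is not zero because $Z$ is generically smooth, and it is not a boundary because $C_{c+1}=0$. So the image of $\theta$ on the left is not zero either. That image is $(-1)^ce_1\cdots e_c\otimes\eps_Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
By Lemma \ref{filtration} there are finitely many equations and the orbits involved are simple. As before, $\tp(Y)$ satisfies both versions of the equations. Let $P\in A^d(X)$ be nonzero. Take the first $i$ with $P|_{U_i}\ne0$, and write $P|_{U_i}=\iota_*\beta$ with $0\ne\beta\in A^{d-c_i}(Z_i^\circ)$.

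If $Z_i^\circ=\xi$ is an orbit, then $\Res_\xi P\ne0$ by Lemma \ref{push}. This holds for every choice of $x\in\xi$. So the support of $\rho(P)$, which is closed, contains all of $\xi$, and $\rho(P)_{Z_i}\ne0$ as well.

Otherwise $c_i=d$ and $\beta$ is a nonzero rational number. Then $\rho(P)_{Z_i}=\beta\,\eps_{Z_i}\ne0$ by Lemma \ref{nonzero}. In neither case can $P$ be the difference of two solutions.
\end{proof}

One would like to drop the bound on $d$ altogether. This is impossible, whatever form is given to the equations at the generic points.

\begin{theorem}\label{nogo}
Let $V$ be a representation such that the image of $G$ contains the scalars, and suppose that $m=m(V)$ is finite. Then $V$ has invariant subvarieties of codimension $m+1$, and there is a nonzero class $\pi\in H^{2m+2}(BG)$ with the following property: every invariant subvariety of codimension at most $m+1$ meets an invariant open set on which $\pi$ restricts to zero, in the Chow ring and in cohomology.

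In particular, for every $Y$ of codimension $m+1$ the equations (\ref{local}) have more than one solution.
\end{theorem}

\begin{proof}
Let $W$ be an invariant subvariety of codimension $m$ without a dense orbit. By Rosenlicht's theorem \cite{Ro} it carries a nonconstant invariant rational function $\phi$. Let $\nu:\tilde W\to W$ be the normalization. For $\lambda\in\C$ let $\tilde D_\lambda$ be the divisor of zeros of $\phi-\lambda$ on $\tilde W$, and put $D_\lambda=\nu_*\tilde D_\lambda$. This is an effective invariant cycle of codimension $m+1$ in $V$. It is nonzero for all but finitely many $\lambda$. The divisor of poles of $\phi-\lambda$ does not depend on $\lambda$, so all the $D_\lambda$ have the same class $\pi\in A^{m+1}(V)$.

Some one-parameter subgroup of $G$ acts on $V$ by scalars with a weight $q>0$. The components of $D_\lambda$ are therefore cones. The restriction of $\pi$ to this subgroup is $\deg(D_\lambda)(qt)^{m+1}\in H^*(B\C^*)=\Q[t]$. So $\pi\ne0$.

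Let $Z$ be an invariant subvariety of codimension at most $m+1$. If $Z$ lies in the support of $D_\lambda$, then it is the image of a component of $\tilde D_\lambda$. Only finitely many prime divisors of $\tilde W$ map onto $Z$, and each of them occurs in at most one $\tilde D_\lambda$. So for general $\lambda$ the subvariety $Z$ meets the complement of the support of $D_\lambda$, where $\pi$ vanishes. In particular $\rho(\pi)_Z=0$, and $\tp(Y)+\pi$ is a second solution of (\ref{local}).
\end{proof}

\begin{corollary}
For a representation $V$ containing the scalars, the local equations determine the Thom polynomials of all invariant subvarieties of codimension at most $d$ if and only if $d\le m(V)$. They determine the Thom polynomials of all invariant subvarieties if and only if $V$ has finitely many orbits.\qed
\end{corollary}

\section{Earlier results}\label{early}

\subsection{Residues of vector fields}
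On a compact complex manifold, the contribution of a degenerate isolated zero of a vector field to a characteristic number is a Grothendieck residue \cite{BB,CL}. The passage from (\ref{old}) to (\ref{new}) is modelled on this fact. The matrix $M$ of (\ref{matrix}) is the one used for residues along invariant subvarieties by Lehmann and Suwa \cite{LS}. The determinant in (\ref{trace}) is of the kind that occurs in the Lefschetz formula at degenerate fixed points \cite{Tol}.

By Scheja and Storch \cite{SS} the element $\det\bar M$ generates the socle of $Q_\xi$, and the Jacobian of $u$ equals $\mu_\xi\det\bar M$. So the proof of Lemma \ref{push} also gives
$$J_\eta\tp(\eta)=\frac1{\mu_\eta}\det\Big(\frac{\partial u_i}{\partial z_j}\Big)\quad\text{in }Q_\eta.$$
This is the form that the equation $\tp(\eta)|_\eta=e(\eta)$ takes at an arbitrary simple orbit.

\subsection{Cohomology rings and zero schemes}
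Cohomology rings of projective varieties were described as rings of functions on zero schemes by Carrell--Lieberman \cite{CL} and Akyildiz--Carrell \cite{AC}. Equivariant versions are due to Brion--Carrell \cite{BC} and Hausel--Rychlewicz \cite{HR}. The closest of these results to ours is Rychlewicz's \cite[Thm.~6.2.1]{Ry1}, see also \cite{Ry2}. It identifies the equivariant cohomology of a smooth projective variety with the ring of functions on the part of $I$ over a Kostant section, provided that this part has the expected dimension. It applies to principally paired groups, such as reductive groups and their parabolic subgroups, and it covers actions with finitely many orbits. Trace maps from equivariant $K$-theory to functions on fixed point schemes are studied in \cite{Lo,Ry2}, and our map $\tr$ is an infinitesimal version of these.

The cohomological theorems just quoted concern complete varieties. To characterize a Thom polynomial we have to detect classes on the open sets $U_i$, which are in general not complete, one orbit at a time and for an arbitrary group. This is what Lemmas \ref{push} and \ref{nonzero} do.

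\section{Examples where the Euler condition fails}\label{examples}

The examples are small, so that the answers can be checked directly.

\subsection{A reductive group}
Let $G=SL(2)\times\C^*$ act on $\C^2\oplus\C^2$, where $\C^*$ has weights $p$ and $q$ on the two summands and $p\ne\pm q$. There are five orbits. The open orbit has finite stabilizers. The pairs of nonzero parallel vectors form the only orbit $\xi$ of codimension one. The stabilizer of $x=(e_1,e_1)$ has Lie algebra $\C E$, where $Ee_2=e_1$ and $Ee_1=0$. So $e(\xi)=0$, and both equations (\ref{old}) for $\tp(\xi)$ read $0=0$.

Let $\tau$ be the coordinate on the Lie algebra of $\C^*$, so that $H^2(BG)=\Q\tau$. On the slice $(e_1,e_1+ze_2)$, for $b=\lambda E$, we find
$$a(b,z)=\big(\lambda E+\diag(-p\tau,p\tau),\ \tau\big)\ \text{ with }\ \tau=\frac{\lambda z}{p-q},\qquad u=\frac{p+q}{p-q}\,\lambda z^2\frac{\partial}{\partial z}.$$
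Hence $\Res_\xi\tau=1/(p+q)$, and the residue equation gives $\tp(\xi)=(p+q)\tau$. This is indeed the weight of the determinant of the two vectors.

\subsection{An action with no further symmetry}\label{symplectic}
In the last example the Euler condition can be restored by scaling the two summands independently. Here is an example where no such remedy exists. Let $B$ be the group of upper triangular matrices preserving the symplectic form
$$\omega(y,y')=y_1y_4'-y_4y_1'+y_2y_3'-y_3y_2'$$
on $\C^4$. Let $G=B\times\C^*\times\C^*$ act on the pairs $(y,y')$, with the last two factors scaling $y$ and $y'$. We write the elements of the Lie algebra of the maximal torus $T$ as $(\diag(t_1,t_2,-t_2,-t_1),p,q)$.

The stabilizer of $(e_4,e_1+e_3+e_4)$ is finite, so this point has an open orbit. As $G$ is a Borel subgroup of $Sp(4)\times\C^*\times\C^*$, the theorem of Brion and Vinberg \cite{Br,Vi} shows that there are finitely many orbits. The stabilizer of $x=(e_4,e_1+e_2+e_4)$ has Lie algebra $\C E_{23}$. So the orbit $\xi$ of $x$ has codimension one and $e(\xi)=0$. Its closure is the hypersurface $y_3y_4'=y_4y_3'$.

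Let $G'\subset GL(8)$ be any algebraic group which contains the image of $G$ and has the same orbits. A maximal torus of $G'$ containing the image of $T$ is diagonal, because the eight weights of $T$ are distinct. It preserves the hypersurfaces $\omega=0$ and $y_3y_4'=y_4y_3'$. These are four independent conditions, so this torus is the image of $T$. If the stabilizers of $G'$ on $\xi$ had positive rank, then after conjugation some point of $\xi$ would be fixed by a one-dimensional subtorus of $T$. There is no such point. So $e(\xi)=0$ for $G'$ too.

On the slice $(e_4,e_1+e_2+ze_3+e_4)$, for $b=\lambda E_{23}$, we have
$$a(b,z)=\big(\lambda E_{23}+\diag(0,-\lambda z,\lambda z,0),0,0\big),\qquad u=\lambda z^2\frac{\partial}{\partial z}.$$
The equation $\Res_\xi P=1$ says that the coefficient of $t_2$ in $P$ is $-1$. This agrees with $\tp(\xi)=p+q-t_1-t_2$.

\subsection{Truncated polynomials}
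Let the group of units of $V=\C[s]/(s^n)$ act on $V$ by multiplication. Then $H^*(BG)=\Q[a_0]$, where $a_0$ is the constant term of $a\in\g=V$. For $k<n$ the orbit $\xi_k$ of $s^k$ has codimension $k$ and a unipotent stabilizer. So for $0<k<n$ all the equations (\ref{old}) for $\tp(\xi_k)$ are trivial.

Take the slice $y=s^k+z_1s^{k-1}+\dots+z_k$. The vector $u=a(b,z)y$ has degree less than $k$, so it is the product of $a(b,z)$ and $y-s^k$ taken modulo $s^k$. Thus $\bar M$ can be chosen triangular with diagonal entries $a_0$. By (\ref{law}) we get $\Res_{\xi_k}a_0^k=1$, and so $\tp(\xi_k)=a_0^k$. The avoiding ideal of $\xi_k$ is $(a_0^k)$. For $k\ge2$ it is not an intersection of primes.

\subsection{A family of orbits}
Let the group of units of $V=\C[s,t]/(s,t)^2$ act on $V$. Use the coordinates $y_0,y_1,y_2$ on $V$ and $a_0,a_1,a_2$ on $\g$ given by the basis $1,s,t$. The plane $Z=\{y_0=0\}$ is a union of invariant lines, so $m(V)=1$. The class $\eps_Z=a_0$ vanishes on the stabilizers of all nonzero vectors. It is nevertheless nonzero in $\cS_Z$, where the relations are
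$$a_0y_0=0,\qquad a_0y_1+a_1y_0=0,\qquad a_0y_2+a_2y_0=0.$$
So (\ref{local}) determines $\tp(Z)=a_0$, as Theorem \ref{range} predicts. All the lines in $Z$ through the origin have the same Thom polynomial $a_0^2$, and this is the class $\pi$ of Theorem \ref{nogo}.

\begin{thebibliography}{FRW}

\bibitem[AC]{AC} E. Akyildiz and J. B. Carrell, {\em Cohomology of projective varieties with regular $SL_2$ actions}, Manuscripta Math. 58 (1987).

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, {\em The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983).

\bibitem[BB]{BB} P. Baum and R. Bott, {\em On the zeroes of meromorphic vector-fields}, in: Essays on Topology and Related Topics, Springer, 1970.

\bibitem[Br]{Br} M. Brion, {\em Quelques propri\'et\'es des espaces homog\`enes sph\'eriques}, Manuscripta Math. 55 (1986).

\bibitem[BC]{BC} M. Brion and J. B. Carrell, {\em The equivariant cohomology ring of regular varieties}, Michigan Math. J. 52 (2004).

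\bibitem[CL]{CL} J. B. Carrell and D. I. Lieberman, {\em Vector fields and Chern numbers}, Math. Ann. 225 (1977).

\bibitem[EG1]{EG1} D. Edidin and W. Graham, {\em Equivariant intersection theory}, Invent. Math. 131 (1998).

\bibitem[EG2]{EG2} D. Edidin and W. Graham, {\em Riemann--Roch for equivariant Chow groups}, Duke Math. J. 102 (2000).

\bibitem[FR]{FR} L. M. Feh\'er and R. Rim\'anyi, {\em Calculation of Thom polynomials and other cohomological obstructions for group actions}, in: Real and Complex Singularities, Contemp. Math. 354, Amer. Math. Soc., 2004.

\bibitem[FRW]{FRW} L. M. Feh\'er, R. Rim\'anyi and A. Weber, {\em Characteristic classes of orbit stratifications, the axiomatic approach}, arXiv:1811.11467.

\bibitem[Ha]{Ha} R. Hartshorne, {\em Residues and Duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[HR]{HR} T. Hausel and K. Rychlewicz, {\em Spectrum of equivariant cohomology as a fixed point scheme}, arXiv:2212.11836.

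\bibitem[LS]{LS} D. Lehmann and T. Suwa, {\em Residues of holomorphic vector fields relative to singular invariant subvarieties}, J. Differential Geom. 42 (1995).

\bibitem[L\"o]{Lo} J. L\"owit, {\em Equivariant $K$-theory, affine Grassmannian and perfection}, arXiv:2409.18925.

\bibitem[PS]{PS} C. Peskine and L. Szpiro, {\em Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973).

\bibitem[Ri1]{Ri1} R. Rim\'anyi, {\em Thom polynomials, symmetries and incidences of singularities}, Invent. Math. 143 (2001).

\bibitem[Ri2]{Ri2} R. Rim\'anyi, {\em Thom polynomials. A primer}, arXiv:2407.13883.

\bibitem[Ri3]{Ri3} R. Rim\'anyi, {\em Interpolation characterization of higher Thom polynomials}, arXiv:2503.09809.

\bibitem[Ro]{Ro} M. Rosenlicht, {\em Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956).

\bibitem[Ry1]{Ry1} K. Rychlewicz, {\em Equivariant cohomology and rings of functions}, PhD thesis, ISTA, 2024, arXiv:2407.14659.

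\bibitem[Ry2]{Ry2} K. Rychlewicz, {\em Variations on cohomology rings and zero schemes}, arXiv:2510.17493.

\bibitem[SS]{SS} G. Scheja and U. Storch, {\em \"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. 278/279 (1975).

\bibitem[Th]{Th} R. W. Thomason, {\em Algebraic $K$-theory of group scheme actions}, in: Algebraic Topology and Algebraic $K$-Theory, Ann. of Math. Stud. 113, Princeton Univ. Press, 1987.

\bibitem[Tol]{Tol} D. Toledo, {\em On the Atiyah--Bott formula for isolated fixed points}, J. Differential Geom. 8 (1973).

\bibitem[Tot]{To} B. Totaro, {\em Group Cohomology and Algebraic Cycles}, Cambridge Univ. Press, 2014.

\bibitem[Vi]{Vi} \`E. B. Vinberg, {\em Complexity of actions of reductive groups}, Funct. Anal. Appl. 20 (1986).

\end{thebibliography}

\end{document}
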